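# A short proof of the Marzuola–Pelinovsky theorems on the dumbbell graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marzuola and Pelinovsky described the ground states of the cubic NLS equation on the dumbbell graph near the first bifurcations, and two solitary waves at large mass. We prove both of their main theorems by reducing the graph to an interval with a step coefficient. A completed square replaces the normal form computation and shows that the constant is the *global* minimizer up to the first bifurcation. A pointwise inequality between two step functions replaces the energy comparison by elliptic functions.

## 1. Results and previous work

Fix $L>0$. The dumbbell $\Gamma$ consists of the bridge $[-L,L]$ and the rings $[-L-2\pi,-L]$ and $[L,L+2\pi]$, each ring having its endpoints identified. Its total length is $2D$, where $D=L+2\pi$. For $u\in H^1(\Gamma)$, which includes continuity at the vertices, put
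$$E(u)=\int_\Gamma \big(|u'|^2-|u|^4\big),\qquad Q(u)=\int_\Gamma |u|^2 .$$
A *ground state* is a global minimizer of $E$ at fixed mass $Q=q$. A *solution* is a real function satisfying Kirchhoff's conditions and
$$-u''+\omega u=2u^3,\qquad \omega=-\Lambda. \tag{1}$$
We call $u$ *symmetric* if $u(-x)=u(x)$. A constant $p>0$ is a solution with $\Lambda=-2p^2$ and mass $2Dp^2$.

Let $\lambda_1,\lambda_2$ be the first two positive eigenvalues of $-\Delta$ on $\Gamma$. As in [MP], set $Q^*=D\lambda_1/2$ and $Q^{**}=D\lambda_2/2$. The following statements contain Theorems 1.1 and 1.2 of [MP], in its corrected arXiv version.

**Theorem A.** *We have $0<Q^*<Q^{**}$, and the following hold.*

1. *For $0<q\le Q^*$ the constant is the only ground state, up to phase. For $q>Q^*$ it is not a ground state.*
2. *A curve of positive asymmetric solutions bifurcates from the constants at $Q^*$. A curve of positive nonconstant symmetric solutions bifurcates at $Q^{**}$, and contains solutions of every mass slightly above $Q^{**}$.*
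3. *For $q$ slightly above $Q^*$, the first curve contains exactly two solutions of mass $q$. They are mirror images, and up to phase they are exactly the ground states.*
4. *No nonconstant symmetric function is a ground state, at any mass.*

**Theorem B.** *For all large $q$ there are positive solutions $\Phi^A_q$ (asymmetric) and $\Phi^S_q$ (symmetric) of mass $q$ with the following properties.*

1. *Along each family, $\Lambda$ is continuous in $q$ and tends to $-\infty$. Hence it takes every sufficiently negative value.*
2. *Put $\nu=|\Lambda|^{1/2}$, $d=\min(L,\pi)$, $x_A=L+\pi$ and $x_S=0$. For $X\in\{A,S\}$, in the edgewise $H^2$ norm,*
$$\big\|\Phi^X_q-\nu\operatorname{sech}(\nu(\cdot-x_X))\big\|_{H^2}+|q-2\nu|=O(\nu^3e^{-d\nu}).$$
3. *$E(\Phi^A_q)<E(\Phi^S_q)$.*
4. *$\Phi^S_q$ is a local minimizer of $E$ among all complex functions in $H^1(\Gamma)$ of mass $q$.*

### Previous proofs

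The proof of the first theorem in [MP] uses a third-order Lyapunov–Schmidt expansion, an eigenvalue expansion and explicit trigonometric inequalities. These computations establish local minimality. No separate argument is given there for global minimality up to and beyond $Q^*$. Cacciapuoti, Dovetta and Serra [CDS] prove, on any compact graph, that the constant is a ground state below some mass, which may be smaller than the threshold for local minimality. Goodman [G] identified the second bifurcation as transcritical, by perturbation theory and numerics.

The proof of the second theorem in [MP] matches Jacobi elliptic functions at the vertices and expands the masses to exponentially small order. Berkolaiko, Marzuola and Pelinovsky [BMP] extended this method to general graphs. Kairzhan and Pelinovsky [KP] simplified the matching, starting from two asymptotic lemmas of [BMP]; their Morse index theorem excludes internal edges such as the bridge. On noncompact graphs, Adami, Serra and Tilli [AST2] obtained edge-localized local minimizers variationally.

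### What is new

The proof rests on two observations.

* Identity (6) writes the energy of a nonconstant ground state, minus that of the constant, as a sum of three terms. For $q\le Q^*$ two are nonnegative and the third is positive. This gives global minimality on all of $(0,Q^*]$, for which I know no earlier proof. The direction of the first bifurcation and the minimality of its branch then follow by compactness.
* In a volume coordinate, both solitary waves minimize $\int(af'^2-f^4)$ over the *same* set, with coefficients $a_A\le a_S$. One construction gives both waves, and their energies are ordered at once.

We use no elliptic functions, secular equations, vertex matching or slope conditions, and no result of the papers above. Beyond basic Sobolev and Sturm–Liouville theory, we quote only the Crandall–Rabinowitz theorem.

Several ideas are borrowed, and are reproved where needed. Counting preimages in a rearrangement comes from [F, AST1]; [BMP] notes that rearrangement excludes the bridge state as a ground state. Completing a square in the energy is Bogomolny's classical device. The half-line inequality in Lemma 3 is due to Weinstein [W]. Factoring the second variation through $u'$ is Jacobi's method, also used in [MP].

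## 2. Reduction to an interval

**Standard facts.** The bound $\|u\|_\infty^2\le Q(u)/(2D)+2\|u\|_2\|u'\|_2$ shows that upper bounds on $Q$ and $E$ give a bound in $H^1$. Since $H^1(\Gamma)$ embeds compactly in $C(\Gamma)$, ground states exist for every mass.

If a nonnegative solution vanishes at a point, its outgoing derivatives there are nonnegative and sum to zero. So they all vanish, and the solution is zero by ODE uniqueness. If $\Psi$ is a ground state, so is $|\Psi|$, which is therefore a positive solution. The identity $E(\Psi)-E(|\Psi|)=\int|\Psi|^2|(\Psi/|\Psi|)'|^2$ then forces a constant phase. From now on we take ground states to be positive.

**Two coordinates.** Define continuous maps $t_A,t_S:\Gamma\to[0,D]$ by
$$t_A(x)=\begin{cases}|x-L-\pi|&\text{on the right ring},\\ (D-x)/2&\text{on the bridge},\\ D-|x+L+\pi|&\text{on the left ring},\end{cases}
\qquad
t_S(x)=\begin{cases}|x|&\text{on the bridge},\\ D-2\big||x|-L-\pi\big|&\text{on the rings}.\end{cases}$$
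Thus $2t_X(x)$ is the total length of the ball about $x_X$ that reaches $x$. Each map carries arclength to $2\,dt$, and $|t_X'|^2=a_X\circ t_X$, where
$$a_A=\begin{cases}1/4&\text{on }(\pi,\pi+L),\\ 1&\text{elsewhere},\end{cases}
\qquad
a_S=\begin{cases}1&\text{on }[0,L],\\ 4&\text{on }(L,D].\end{cases}$$
With $a=a_X$, the *lift* $u=f\circ t_X$ of a real $f\in H^1(0,D)$ therefore satisfies
$$Q(u)=2\int f^2,\qquad E(u)=2\mathcal E_X(f),\qquad \mathcal E_X(f):=\int (af'^2-f^4).$$
It solves (1) exactly when
$$-(af')'+\omega f=2f^3,\qquad af'\text{ is continuous and vanishes at both ends}. \tag{2}$$
Here continuity of $af'$ is Kirchhoff's condition.

The reflection $x\mapsto -x$ acts on $t_A$ as $t\mapsto D-t$. Also, $1/a_A=1+3\cdot\mathbf 1_{(\pi,\pi+L)}$, so
$$\int_0^D \frac{F^2F'}{a_A}=F(\pi+L)^3-F(\pi)^3\qquad\text{for }F\in H^1_0(0,D). \tag{3}$$

## 3. Proof of Theorem A

In this section $a=a_A$, $\mathcal E=\mathcal E_A$, and lifts are taken by $t_A$.

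### 3.1. The spectrum

The flip of either ring about its midpoint commutes with $\Delta$. The functions fixed by both flips are the lifts, and on them $-\Delta$ is the Neumann operator $\psi\mapsto-(a\psi')'$. By Sturm's theorem its eigenvalues are simple, and its eigenfunction $\psi_j$ has exactly $j$ sign changes ($j=0,1,\dots$). Since $a(D-t)=a(t)$, it follows that $\psi_j(D-t)=(-1)^j\psi_j(t)$. Since $a\le1$, min–max bounds the eigenvalue of $\psi_2$ by $(2\pi/D)^2<1$.

Functions orthogonal to all lifts vanish on the bridge and are odd on each ring. They contribute only the eigenvalues $n^2\ge1$. Hence $0<\lambda_1<\lambda_2<1$ are simple eigenvalues on $\Gamma$, whose eigenfunctions are the lifts of $\psi_1$ and $\psi_2$. In particular $0<Q^*<Q^{**}$.

We shall need the inequality
$$\int_0^D F'^2\ge\lambda_1\int_0^D \frac{F^2}{a}\qquad\text{for }F\in H^1_0(0,D). \tag{4}$$
Indeed, a minimizer of the quotient of these integrals satisfies $-aF''=\lambda F$, where $\lambda>0$ is the minimum. Then $F'$ is a Neumann eigenfunction with eigenvalue $\lambda$, so $\lambda\ge\lambda_1$.

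### 3.2. Rearrangement: part 4

**Lemma 1.** *Let $u$ be a nonconstant ground state. Then there is a positive $f$, with $af'<0$ on $(0,D)$, whose lift is a ground state of the same mass. Moreover, $u$ is not symmetric.*

*Proof.* Let $m(h)=\frac12|\{u>h\}|$, and let $f$ be the nonincreasing function on $[0,D]$ with $|\{f>h\}|=m(h)$. It is continuous because $\Gamma$ is connected. Its lift has the same $L^2$ and $L^4$ norms as $u$.

On each closed edge $u$ is analytic, so it is constant or has finitely many critical points. Thus all but finitely many levels $h\in(\min u,\max u)$ have a finite number $N(h)\geq1$ of preimages, none a vertex or a critical point. At these levels $2|m'(h)|=\sum_{u=h}1/|u'|$. In particular $f$ is Lipschitz. Changing variables and using Cauchy–Schwarz,
$$\int_\Gamma u'^2=\int\sum_{u=h}|u'|\,dh\ \ge\int\frac{N(h)^2}{2|m'(h)|}\,dh=2\int_{\{f'\ne0\}}\frac{N(f)^2}{4}f'^2\,dt. \tag{5}$$

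If $N(h)=1$, the single preimage disconnects $\Gamma$. It then lies on the bridge, and $m(h)\in(\pi,\pi+L)$. Hence $N(f)^2/4\ge a$ in (5), and the lift of $f$ is a ground state.

So $f$ solves (2). The function $y=-af'\ge0$ is $C^1$, is not identically zero, and satisfies
$$ay''=(\omega-6f^2)y,\qquad y(0)=y(D)=0.$$
An interior zero would be a double zero, so $y>0$ on $(0,D)$.

If $u$ were symmetric, then $N(h)\ge2$ for $h\ne u(0)$. Now (5) would give $\int u'^2\ge2\int f'^2>2\int af'^2$, contradicting the minimality of $u$. ∎

### 3.3. The sharp threshold: part 1

**Lemma 2.** *For $f$ as in Lemma 1, the mean of $f^2$ over $(\pi,\pi+L)$ is smaller than its mean over $(0,D)$.*

*Proof.* Keep $y=-af'$, and put $\tilde f(t)=f(D-t)$ and $\tilde y(t)=y(D-t)$. On $(0,D/2)$ we have $f>\tilde f$, and so
$$(y'\tilde y-y\tilde y')'=-6(f^2-\tilde f^2)\,y\tilde y/a<0 .$$
This Wronskian vanishes at $0$. Hence $y/\tilde y$ decreases strictly to its value $1$ at $D/2$. Therefore $y>\tilde y$ on $(0,D/2)$, and there
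$$(f^2+\tilde f^2)'=2(\tilde f\tilde y-fy)/a<0 .$$
Since $(\pi,\pi+L)$ is centred at $D/2$, the claim follows. ∎

Suppose that a nonconstant ground state has mass $q=2Dp^2\le Q^*$, so that $4p^2\le\lambda_1$. Take $f$ from Lemma 1 and set
$$F(t)=\int_0^t(f^2-p^2),\qquad\text{so that } F(0)=F(D)=0.$$
Then $\mathcal E(f)-\mathcal E(p)=\int (af'^2-F'^2)$, and $4\int Fff'=2\int FF''=-2\int F'^2$. Expanding the square below, and using $f^2=p^2+F'$ and (3), we obtain
$$\boxed{\;\mathcal E(f)-\mathcal E(p)=\int a\Big(f'+\frac{2Ff}{a}\Big)^2+\int\Big(F'^2-4p^2\frac{F^2}{a}\Big)+4\big(F(\pi)^3-F(\pi+L)^3\big).\;} \tag{6}$$
The second term is nonnegative by (4). The third is positive, because Lemma 2 says that $F(\pi+L)<F(\pi)$. So $\mathcal E(f)>\mathcal E(p)$, a contradiction.

Now let $4p^2>\lambda_1$. The function $f_s=(p^2+s\psi_1)^{1/2}$ has the same mass as $p$, and for small $s\neq0$
$$\mathcal E(f_s)-\mathcal E(p)=s^2\Big(\frac{\lambda_1}{4p^2}-1\Big)\int\psi_1^2+O(s^3)<0 .$$
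This proves part 1.

### 3.4. The bifurcations: parts 2 and 3

We use the Crandall–Rabinowitz theorem [CR, Theorem 1.7] in its analytic form [BT, §8.3].

> Let $\mathcal F:\mathbb R\times\mathcal X\to\mathcal Y$ be a real-analytic map of Banach spaces with $\mathcal F(p,0)=0$. Suppose $\mathcal F_v(p_0,0)$ has kernel $\mathbb R\psi$, and a closed range of codimension one that does not contain $\mathcal F_{pv}(p_0,0)\psi$. Let $Z$ be a closed complement of $\mathbb R\psi$. Then the zeros with $v\ne0$ near $(p_0,0)$ are exactly $(p(s),s\psi+sz(s))$ for small $s\neq0$, where $p$ and $z$ are analytic, $z(s)\in Z$, $p(0)=p_0$ and $z(0)=0$.

With $\omega=2p^2$ and $u=p+v$, equation (1) reads
$$\mathcal F(p,v):=-v''-4p^2v-6pv^2-2v^3=0 .$$
Here $\mathcal X$ is the real Kirchhoff domain in $H^2$, and $\mathcal Y=L^2(\Gamma)$. For $j=1,2$, let $p_0=\sqrt{\lambda_j}/2$, let $\psi$ be the lift of $\psi_j$, and let $Z=\mathcal X\cap\psi^\perp$. The hypotheses hold because $\lambda_j$ is simple, the range is $\psi^\perp$, and $\mathcal F_{pv}(p_0,0)\psi=-8p_0\psi$.

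We obtain solutions $u_s=p(s)+s\psi+O(s^2)$, positive and nonconstant for small $s\neq0$. Their mass $q(s)$ is analytic, and $q(0)=D\lambda_j/2$. By local uniqueness, $u_s(-x)=u_{(-1)^js}(x)$.

**The case $j=1$.** For $s\ne0$ the solution $u_s$ is asymmetric, since it is not orthogonal to the odd function $\psi$. The function $q(s)$ is even.

Take any ground states $w_n$ with masses $q_n>Q^*$ tending to $Q^*$. By part 1 they are nonconstant. Their energies are at most those of the constants of mass $q_n$. So they are bounded in $H^1$, and every weak limit has mass $Q^*$ and energy at most $E(p_0)$. By part 1 that limit is $p_0$.

Thus $w_n\to p_0$ uniformly. Integrating (1) gives $\omega_n=2\int w_n^3/\int w_n\to2p_0^2$, and then (1) gives $w_n\to p_0$ in $H^2$. Hence $w_n=u_{s_n}$ for large $n$, with $s_n\to0$.

The even analytic function $q(s)$ therefore exceeds $q(0)$ at points arbitrarily near $0$. So it is strictly increasing on some interval $[0,s_0)$, and we restrict the curve to $|s|<s_0$. For each mass slightly above $Q^*$, the curve contains exactly two solutions $u_{\pm s}$, and we have shown that every ground state is one of them. A ground state exists, and the two have equal energy, so both are ground states.

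**The case $j=2$.** Now each $u_s$ is symmetric, and it remains to check that $q'(0)=4Dp_0p'(0)$ is nonzero. Pairing $\mathcal F=0$ with $\psi$ gives $4p'(0)\int\psi_2^2=-3\int\psi_2^3$. The function $G=a\psi_2'$ is odd about $D/2$ and satisfies $G'=-\lambda_2\psi_2$. Integration by parts and (3) give
$$\lambda_2^2\int\psi_2^3=-2\int \frac{G^2G'}{a}=4G(\pi)^3 .$$
On $[0,\pi]$, $\psi_2$ is a nonzero multiple of $\cos(\sqrt{\lambda_2}\,t)$. Since $0<\lambda_2<1$, we get $G(\pi)\ne0$. Theorem A is proved. ∎

## 4. Proof of Theorem B

Define $\mu$ by $q=2\mu\tanh(\mu D)$, and put
$$T=\mu D,\qquad \eta=e^{-d\mu},\qquad \phi=\operatorname{sech}.$$
We seek $\Phi_q^X=\mu\,g(\mu t_X)$ with $g\in H^1(0,T)$. In this section $\mathcal E_X$ and (2) refer to the interval $[0,T]$ and the coefficient $a(z)=a_X(z/\mu)$. For both choices of $X$,
$$\tfrac14\le a\le4,\qquad a=1\ \text{ on }[0,d\mu].$$

The function $\mu g(\mu t_X)$ has energy $2\mu^3\mathcal E_X(g)$. It has mass $q$ exactly when $\int_0^Tg^2=\int_0^T\phi^2$. If $g$ solves (2), it is a solution with $\Lambda=-\mu^2\omega$.

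We write $\|\cdot\|$ for the $H^1(0,T)$ norm. Throughout, $\mu$ is large, so $\|v\|_\infty\le2\|v\|$.

### 4.1. Coercivity

**Lemma 3.** *There is $\delta>0$ with the following property. If $\mu\ge1/\delta$, $\|W-(1-6\phi^2)\|_\infty\le\delta$ and $|\int_0^T\phi v|\le\delta\|v\|$, then*
$$\int_0^T (av'^2+Wv^2)\ge\delta\|v\|^2 .$$

*Proof.* Otherwise take counterexamples $v_n$ for $\delta=1/n$, normalized by $\int (av_n'^2+v_n^2)=1$. Then $\|v_n\|\le2$. A subsequence converges, uniformly and weakly in $H^1$ on bounded intervals, to some $v$ with $\int_0^\infty (v'^2+v^2)\le1$. Dominated convergence gives $\int_0^\infty\phi v=0$ and $6\int_0^\infty\phi^2v^2\ge1$. So $v\neq0$ and
$$\int_0^\infty \big(v'^2+(1-6\phi^2)v^2\big)\le0 .$$

Put $\tau=\tanh$ and $G(z)=\int_0^z\phi v$, so that $G(0)=G(\infty)=0$. Using $\phi'=-\tau\phi$ and $\tau'=\phi^2=1-\tau^2$, we have
$$v'^2+(1-6\phi^2)v^2=(v'+\tau v+2\phi G)^2-\big(\tau v^2+4\phi Gv+4\tau G^2\big)' .$$
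The last term integrates to zero, so the square vanishes identically. Hence
$$(G'+2\tau G)'=\phi\,(v'+\tau v+2\phi G)=0 .$$
Letting $z\to\infty$ shows that $G'+2\tau G=0$. Since $G(0)=0$, we get $G=0$ and $v=0$, a contradiction. ∎

### 4.2. Construction of both waves: parts 1 and 2

For a small $\varepsilon\in(0,\delta]$, independent of $\mu$ and $X$, define
$$\mathcal M=\Big\{g\in H^1(0,T):\ \int g^2=\int\phi^2,\ \ \|g-\phi\|\le\varepsilon\Big\},$$
$$R(g,\omega;v)=\int (ag'v'+\omega gv-2g^3v) .$$
Equation (2) is equivalent to $R(g,\omega;\cdot)=0$. We claim that if $g$ and $g+v$ lie in $\mathcal M$ and $|\omega-1|\le\varepsilon$, then
$$\mathcal E_X(g+v)-\mathcal E_X(g)\ge2R(g,\omega;v)+\delta\|v\|^2. \tag{7}$$

Indeed, $\int(2g+v)v=0$, so the left side equals
$$2R(g,\omega;v)+\int (av'^2+Wv^2),\qquad W=\omega-6g^2-4gv-v^2 .$$
For small $\varepsilon$, $W$ is uniformly within $\delta$ of $1-6\phi^2$. Also $|\int\phi v|=|\int(\phi-g-v/2)v|\le\varepsilon\|v\|$. So Lemma 3 gives (7).

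**Existence.** The set $\mathcal M$ is weakly compact and contains $\phi$, so $\mathcal E_X$ has a minimizer $g=g_X$ on it. Since $\phi''=\phi-2\phi^3$,
$$R(\phi,1;v)=\int(a-1)\phi'v'+\phi'(T)v(T)=O(\eta)\|v\| .$$
Applying (7) at $\phi$, and using $\mathcal E_X(g)\le\mathcal E_X(\phi)$, gives $\|g-\phi\|=O(\eta)$.

So the constraint $\|g-\phi\|\le\varepsilon$ is inactive, and $R(g,\omega;\cdot)=0$ for a Lagrange multiplier $\omega$. Testing with $\phi$ gives $(\omega-1)\int g\phi=-R(g,1;\phi)=O(\eta)$. Thus
$$\|g-\phi\|+|\omega-1|=O(\eta). \tag{8}$$

**Positivity.** The negative part of $g$ satisfies $g_-\le|g-\phi|=O(\eta)$. Testing with it gives $\int \big(a(g_-')^2+(\omega-2g_-^2)g_-^2\big)=0$, so $g_-=0$. By Section 2, $\Phi^X_q:=\mu g_X(\mu t_X)$ is a positive solution of mass $q$.

**Continuity.** By (7), any solution of (2) in $\mathcal M$ with $|\omega-1|\le\varepsilon$ is the strict minimizer on $\mathcal M$. So there is only one such pair $(g,\omega)$. Let $\mu_n\to\mu$, and rescale the intervals to $[0,D]$. The pairs $(g_n,\omega_n)$ are bounded, and every weak limit is such a pair for $\mu$. Hence $\omega_n\to\omega$. Since $\Lambda=-\mu^2\omega$, this and (8) prove part 1.

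**Asymptotics.** By (8), $\nu=\mu+O(\mu\eta)$, so $q-2\nu=O(\mu\eta)$. On the edge containing $x_X$ we have $t_X=|x-x_X|$. On the other edges both quantities are at least $d$. Since $\partial_\mu[\mu\phi(\mu x)]$ is bounded, (8) shows that
$$r:=\Phi^X_q-\nu\phi(\nu(\cdot-x_X))=O(\mu\eta)\quad\text{uniformly on }\Gamma.$$
Both terms of $r$ are $O(\mu)$ and solve $u''=\nu^2u-2u^3$ on each edge. Hence $r''=O(\mu^3\eta)$ uniformly, and $\|r\|_{H^2}=O(\mu^3\eta)$. This proves part 2, and shows that $\Phi^A_q$ is asymmetric. The wave $\Phi^S_q$ is symmetric because $t_S$ is.

### 4.3. The energy comparison: part 3

The set $\mathcal M$ does not depend on $X$, and $a_A\le a_S$. Therefore
$$\mathcal E_A(g_A)\le\mathcal E_A(g_S)<\mathcal E_S(g_S).$$
The second inequality is strict because of the interval $(\mu L,T)$. There the two coefficients differ, and $g_S$ is nonconstant, since $4g_S''=(\omega-2g_S^2)g_S>0$ by (8).

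### 4.4. Local minimality: part 4

Work on the dilated graph $\mu\Gamma$, with $u(x)=\mu^{-1}\Phi_q^S(x/\mu)$. This is the lift of $g_S$. For real $v\in H^1(\mu\Gamma)$ put
$$B(v)=\int (v'^2+Wv^2),\qquad W=\omega-6u^2 .$$

**Step 1: $B(v)>0$ if $v(0)=0$ and $v\ne0$.** By symmetry it suffices to treat the right half of the graph. Let $\ell=\mu L$ be its vertex, and let $B_\circ$ be the ring's contribution to $B$.

By (8), $\omega\le\frac43$, and $W\ge\frac34$ on the ring. For given $v(\ell)$, the integral of $v'^2+v^2$ over the ring is minimized by a hyperbolic cosine, with value $2\tanh(\pi\mu)v(\ell)^2$. So, for large $\mu$ and every $v$,
$$B_\circ(v)\ge\tfrac34\int_{\rm ring}(v'^2+v^2)\ge\tfrac43v(\ell)^2. \tag{9}$$

Let $y=-u'$ on the bridge, so that $y''=Wy$. Multiply (1) by $u$ and integrate over the ring. Kirchhoff's condition and (9) give
$$u(\ell)y(\ell)=\int_{\rm ring}(u'^2+\omega u^2-2u^4)\ge B_\circ(u)\ge\tfrac43u(\ell)^2 .$$
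Hence $y(\ell)\ge\frac43u(\ell)$, and $y'(\ell)\ge-\omega u(\ell)\ge-y(\ell)$.

It also follows that $u'^2-\omega u^2+u^4$, which is constant on the bridge, is positive. So every critical point of $u$ on the bridge has $u^2>\omega$, and hence $u''<0$. There can be only one such point, namely $0$. Thus $y>0$ on $(0,\ell]$ and $y'(0)>0$.

Now integrate the identity $v'^2+Wv^2=(v'-y'v/y)^2+(y'v^2/y)'$ over $(0,\ell)$. The boundary term at $0$ vanishes because $v(x)^2=o(x)$. The one at $\ell$ is at least $-v(\ell)^2$. By (9), the right half contributes to $B(v)$ at least
$$\int_0^\ell\Big(v'-\frac{y'}{y}v\Big)^2+\frac14B_\circ(v).$$
If this is zero, then $v=0$ on the ring and $v$ is a multiple of $y$ on $(0,\ell]$. Continuity at $\ell$ then makes $v$ vanish on the whole half.

**Step 2: $B(v)>0$ if $\int uv=0$ and $v\ne0$.** Let $\bar v$ be the average of $v$ over the finite group generated by the reflection and the two ring flips. This group preserves $u$, $B$ and the point $0$. Therefore
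$$B(v)=B(\bar v)+B(v-\bar v),\qquad (v-\bar v)(0)=0 ,$$
and $\bar v$ is the lift of some $h\in H^1(0,T)$ with $\int g_Sh=0$. By (8) and Lemma 3, $B(\bar v)\ge2\delta\|h\|^2$. Step 1 applies to $v-\bar v$, and the claim follows.

**Step 3: conclusion.** Fix $\mu$. By compact embedding, $B$ attains its minimum $c$ on $\{v:\int uv=0,\ \|v\|_2=1\}$. By Step 2, $c>0$.

Let $u+v$ be real, with the same mass as $u$. Then $\int uv=-\frac12\|v\|_2^2$, so the component of $v$ along $u$ is $O(\|v\|_2^2)$. Consequently, when $\|v\|_\infty$ is small,
$$E(u+v)-E(u)=B(v)-\int(4uv^3+v^4)\ge\big(c-O(\|v\|_\infty)\big)\|v\|_2^2\ge0 .$$
Finally, let $\Psi$ be complex, of the same mass, and close to $u$ in $H^1$. Then $|\Psi|$ is uniformly close to $u$, so $E(\Psi)\ge E(|\Psi|)\ge E(u)$. Theorem B is proved. ∎
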